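\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Mesoscopic Universality on All Scales]{Mesoscopic Universality on All Scales for Arbitrary Measures on the Unit Circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the orthogonal polynomial ensemble of an arbitrary measure on the unit circle obeys the mesoscopic central limit theorem, on every mesoscopic scale, at almost every point where the density of the measure is positive. Test functions may be taken in $H^\tau$ for any $\tau>1/2$. The proof goes through a necessary and sufficient condition for this limit theorem in terms of two Schur functions.

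The same condition extends a theorem of Breuer and Ofner on Verblunsky coefficients that converge at the rate $n^{-\beta}$. Their restriction on the scale can be removed at almost every point if $\beta>1/2$, and cannot be if $\beta\le1/2$. We also treat Hua--Pickrell ensembles with complex parameter and compactly supported measures on the line.
\end{abstract}

\maketitle

\section{Introduction}

Consider a probability measure $d\mu=w(\theta)\frac{d\theta}{2\pi}+d\mu_{\rm sing}$ on $\partial\D$ with infinite support. Its \emph{orthogonal polynomial ensemble} (OPE) of size $n$ is the random configuration $e^{i\theta_1},\dots,e^{i\theta_n}$ with law proportional to
\[
\prod_{j<k}|e^{i\theta_j}-e^{i\theta_k}|^2\prod_{j}d\mu(\theta_j).
\]
Lebesgue measure gives the Circular Unitary Ensemble (CUE). The weight $(1-e^{-i\theta})^\delta(1-e^{i\theta})^{\bar\delta}$, with $\Re\delta>-1/2$, gives the Hua--Pickrell ensembles. The measure $\mu$ is encoded by its Verblunsky coefficients $\alpha_k\in\D$, $k\ge0$, whose definition is recalled in Section 2.

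This paper concerns the fluctuations of the points in a shrinking arc around $e^{i\theta_0}$, where $0\le\theta_0<2\pi$. A \emph{mesoscopic scale} is a sequence $L_n\to\infty$ with $L_n/n\to0$, for instance $L_n=n^\gamma$ with $0<\gamma<1$. Following Breuer and Ofner \cite{BO}, we rescale by means of the M\"obius map $\M(x)=\frac{i-x}{i+x}$, which takes the upper half-plane $\HH$ onto $\D$. Put
\[
z_n(x)=e^{i\theta_0}\M(x/L_n),\qquad
X_n(f)=\sum_{k=1}^nf\big(z_n^{-1}(e^{i\theta_k})\big)=\sum_{k=1}^nf\Big(L_n\tan\frac{\theta_k-\theta_0}2\Big),
\]
where $f$ is a continuous function on $\R$ with $f(\infty)=0$. We say that \emph{the CLT holds at $\theta_0$ on the scale $L_n$} if, for every $\tau>1/2$ and every real $f$ in the Sobolev space $H^\tau(\R)$,
\begin{equation}\label{clt}
X_n(f)-\E X_n(f)\longrightarrow\mathcal N(0,\sigma_f^2),\qquad
\sigma_f^2=\frac1{4\pi^2}\iint\Big(\frac{f(x)-f(y)}{x-y}\Big)^2dx\,dy,
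\end{equation}
in distribution and with all moments. The exponent $1/2$ cannot be lowered, because $\sigma_f$ is a multiple of the $H^{1/2}$ seminorm.

Soshnikov \cite{Sos} proved a mesoscopic limit theorem of this kind for the CUE. The main theorem of \cite{BO} gives \eqref{clt} for $f\in C_c^1(\R)$ and $\theta_0$ in the interior of the support, provided that
\begin{equation}\label{BOcond}
\alpha_k=\alpha+\mathcal O(k^{-\beta}),\qquad L_n=n^\gamma,\qquad 0<\gamma<\beta<1,
\end{equation}
with $-1<\alpha<1$. Our first result makes no assumption on the coefficients, and none on $\mu$ away from $\theta_0$.

\begin{theorem}\label{thm:local}
Let $v(t)=c_\pm|t|^\kappa$ for $\pm t>0$, where $c_\pm>0$ and $\kappa>-1$. Suppose that, as $h\downarrow0$,
\begin{equation}\label{local}
\int_{-h}^h|w(\theta_0+t)-v(t)|\,dt+\mu_{\rm sing}([\theta_0-h,\theta_0+h])=o(h^{1+\kappa}).
\end{equation}
Then the CLT holds at $\theta_0$ on every mesoscopic scale. In particular, for any $\mu$, this is so for Lebesgue almost every $\theta_0$ with $w(\theta_0)>0$.
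\end{theorem}

The last assertion is the case $\kappa=0$, $c_\pm=w(\theta_0)$, combined with Lebesgue's differentiation theorem. Measures that satisfy \eqref{BOcond} may be purely singular. They are covered by the second result.

\begin{theorem}\label{thm:coef}
Let $L_n$ be a mesoscopic scale. Let $(\hat\alpha_k)$ be a complex sequence that either vanishes identically or satisfies $\limsup|\hat\alpha_k|<\sin(\theta_0/2)$. Suppose that for every $\Lambda>0$
\begin{equation}\label{window}
\sum_{|k-n|\le\Lambda L_n}\big(|\alpha_k-\hat\alpha_k|+|\hat\alpha_{k+1}-\hat\alpha_k|\big)\longrightarrow0 .
\end{equation}
Then the CLT holds at $\theta_0$ on the scale $L_n$.
\end{theorem}

Here are some cases to which it applies.
\begin{itemize}
\item Condition \eqref{BOcond}, with any $\alpha\in\D$. Take $\hat\alpha_k=\alpha$, so that the sum is $\mathcal O(n^{\gamma-\beta})$. The interior of the support is $\{\sin(\theta/2)>|\alpha|\}$ if $\alpha\neq0$, and is the whole circle if $\alpha=0$. Thus Theorem \ref{thm:coef} contains the main theorem of \cite{BO}.
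\item Divergent sequences such as $\alpha_k=\frac12\sin\log(k+1)$, on all mesoscopic scales, whenever $\sin(\theta_0/2)>1/2$.
\item Sequences $\alpha_k\to0$ that vanish off a set $\{k_j\}$ with $k_{j+1}/k_j\to\infty$, on all mesoscopic scales and at all points. Compare \cite{Of} for the line.
\end{itemize}

The next theorem determines when the restriction $\gamma<\beta$ in \eqref{BOcond} is needed.

\begin{theorem}\label{thm:sharp}
{\rm(a)} Suppose $\sum|\alpha_{k+1}-\alpha_k|^2<\infty$. Then for almost every $\theta_0$ with $\sin(\theta_0/2)>\limsup|\alpha_k|$, the CLT holds on every mesoscopic scale. This applies if $\alpha_k=\alpha+\mathcal O(k^{-\beta})$ with $\beta>1/2$.

{\rm(b)} For each $0<\beta\le1/2$ there is a measure with $\alpha_k=\mathcal O(k^{-\beta})$ such that, for every $\gamma\in[\beta,1)$, the CLT on the scale $n^\gamma$ fails at almost every $\theta_0$.

{\rm(c)} If $0<\beta<1$ and $\alpha_k=(k+2)^{-\beta}$, then the CLT on the scale $n^\gamma$ fails at $\theta_0=0$ for every $\gamma\in[\beta,1)$.
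\end{theorem}

For real $\delta$, $L_n=n^\gamma$ and $f\in C^1_c(\R)$, the following consequence of Theorem \ref{thm:local} was obtained in \cite{BO}.

\begin{theorem}\label{thm:HP}
For every complex $\delta$ with $\Re\delta>-1/2$, the Hua--Pickrell ensemble satisfies the CLT at every $\theta_0$ on every mesoscopic scale.
\end{theorem}

Behind all of these results is an exact criterion. Let $b_n=\varphi_n/\varphi_n^*$ be the quotient of the $n$th orthonormal polynomial and its reversal. Let $s_n(z)/z$ be the Schur function with parameters $\alpha_n,\alpha_{n+1},\dots$. Define the \emph{reflection coefficient}
\[
R_n(z)=\left|\frac{s_n(z)-\overline{b_n(z)}}{1-s_n(z)b_n(z)}\right|,\qquad z\in\D .
\]

\begin{theorem}\label{thm:iff}
Let $L_n>0$ be arbitrary, and allow $\mu$ and $\theta_0$ to depend on $n$. For each $\tau>1/2$ there is a constant $C_\tau$, depending on nothing else, such that
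\begin{equation}\label{varbound}
\Var X_n(f)\le C_\tau\|f\|_{H^\tau}^2 .
\end{equation}
Moreover, the following are equivalent.
\begin{enumerate}
\item[(i)] The CLT holds at $\theta_0$ on the scale $L_n$.
\item[(ii)] For every real $f\in C_c^\infty(\R)$, \eqref{clt} holds in distribution.
\item[(iii)] For every real $f\in C_c^\infty(\R)$, $\Var X_n(f)\to\sigma_f^2$.
\item[(iv)] For every $\eta\in\HH$, $R_n(z_n(\eta))\to0$.
\end{enumerate}
\end{theorem}

So convergence of the variance to its universal value already forces Gaussian fluctuations. Also, the failures in Theorem \ref{thm:sharp} occur for smooth test functions. Since $\mu$ may vary with $n$, the criterion reaches ensembles on the line as well.

\begin{theorem}\label{thm:line}
Let $d\nu=w(x)dx+d\nu_{\rm sing}$ be a finite, compactly supported measure on $\R$ that satisfies the analog of \eqref{local} at $x_0$. Let $x_1,\dots,x_n$ have law proportional to $\prod_{j<k}(x_j-x_k)^2\prod_jd\nu(x_j)$. Then \eqref{clt} holds for $\sum_kf(L_n(x_k-x_0))$, for every mesoscopic scale and every real $f\in H^\tau(\R)$ with $\tau>1/2$.
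\end{theorem}

\begin{remark}
By \eqref{varbound}, $f$ may be replaced in \eqref{clt} by any sequence $f_n\to f$ in $H^\tau$. Up to additive constants, the Poisson kernel statistics of \cite[Theorem 1.1]{BO} have this form. We do not treat spectral edges, the endpoint $\tau=1/2$, or the theorems of \cite{BO} that compare two measures without identifying a limit.
\end{remark}

The study of mesoscopic fluctuations through recurrence coefficients began with Breuer and Duits \cite{BD}. They proved the real line version of the theorem of \cite{BO}, and asked whether regularity of the measure could make up for a slower rate of convergence. Theorem \ref{thm:line} shows that it can, with no rate at all. Ofner \cite{Of} treated sparse perturbations. Liu \cite{Liu} treated edges, and pointed out that a uniform variance estimate in $H^\tau$ was lacking. Lambert \cite{Lam} derived the limit theorem from sine kernel asymptotics that hold with a power saving across the mesoscopic window. He verified these for analytic potentials, including multi-cut ones, and for modified Jacobi weights. To our knowledge, no earlier mesoscopic limit theorem for OPEs rests on a purely local hypothesis. Results of that kind are known on the microscopic scale, by Eichinger, Luki\'c and Simanek \cite{ELS} and Eichinger, Luki\'c and Woracek \cite{ELW}. On the macroscopic scale, Duits and Kozhan \cite{DK} proved a central limit theorem whenever $w>0$ almost everywhere.

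We use several ideas from earlier work. We identify limits of cumulants by comparison with a model ensemble, as in \cite{BD,DK}. We start from resolvent-type test functions and extend by density, as in \cite{BD,BO}. A form of the variance formula \eqref{AC} appears in \cite[Section 5]{BO}, and the first identity in \eqref{khr} is Khrushchev's formula \cite{Kh} when $c=0$. The Cauchy--Schwarz argument in Proposition \ref{prop:hell} is modeled on the proof of Rakhmanov's theorem by M\'at\'e, Nevai and Totik \cite{MNT}. The principle that absolutely continuous spectrum forces reflectionless limits is due to Breimesser and Pearson \cite{BP} and Remling \cite{Rem}. What we add is the observation that the variance of a Blaschke factor equals $1-R_n^2$, so that its universal value is also its largest possible value. A lower bound on this one variance is then enough for the CLT.

The Hua--Pickrell theorem can be deduced at once.

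\begin{proof}[Proof of Theorem \ref{thm:HP}]
For $0<\theta<2\pi$ the weight is a constant multiple of $|1-e^{i\theta}|^{2\Re\delta}e^{(\theta-\pi)\Im\delta}$. Hence \eqref{local} holds with $\kappa=2\Re\delta$ at $\theta_0=0$, and with $\kappa=0$ elsewhere.
\end{proof}

Section 2 collects standard facts. Section 3 computes the variance of a Blaschke factor and proves the limit theorem for rational test functions. Section 4 passes to $H^\tau$ and completes the proof of Theorem \ref{thm:iff}. Section 5 verifies condition (iv) from the local behavior of the measure, and Section 6 studies it through the coefficients.

\section{Preliminaries}

Write $dm=d\theta/2\pi$. For $a\in\D$ let
\[
B_a(z)=\frac{z-a}{1-\bar az},\qquad P_a(z)=\frac{1-|a|^2}{|1-\bar az|^2},\qquad\varrho(a,z)=|B_a(z)| .
\]
Then $B_a^{-1}=B_{-a}$. The function $\varrho$ is a metric on $\D$, invariant under automorphisms, and $\frac12|a-z|\le\varrho(a,z)<1$.

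\subsection{Orthogonal polynomials and Schur functions}
The facts in this subsection can be found in \cite[Chapters 1 and 2]{Simon}. The orthonormal polynomials $\varphi_k$ have their zeros in $\D$. With $\varphi_k^*(z)=z^k\overline{\varphi_k(1/\bar z)}$ and $\rho_k=\sqrt{1-|\alpha_k|^2}$, they satisfy
\begin{equation}\label{szego}
\rho_k\varphi_{k+1}=z\varphi_k-\bar\alpha_k\varphi_k^*,\qquad
\rho_k\varphi_{k+1}^*=\varphi_k^*-\alpha_kz\varphi_k .
\end{equation}
The kernel $K_n(z,\zeta)=\sum_{k<n}\varphi_k(z)\overline{\varphi_k(\zeta)}$ obeys the Christoffel--Darboux formula
\begin{equation}\label{CD}
(1-z\bar\zeta)K_n(z,\zeta)=\varphi_n^*(z)\overline{\varphi_n^*(\zeta)}-\varphi_n(z)\overline{\varphi_n(\zeta)} .
\end{equation}
For $k\ge1$, the functions $s_k$ and $b_k$ are analytic self-maps of $\D$, and $|b_k|=1$ on $\partial\D$. Starting from $b_0=1$, we have
\begin{equation}\label{schur}
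s_k(z)=zB_{-\alpha_k}\big(s_{k+1}(z)\big),\qquad
\overline{b_{k+1}(z)}=B_{\alpha_k}\big(\overline{zb_k(z)}\big).
\end{equation}
Note that $R_n=\varrho(s_n,\overline{b_n})$.

The measure with coefficients $\alpha_0,\dots,\alpha_{N-1},0,0,\dots$ is the Bernstein--Szeg\H o measure $|\varphi_N^*|^{-2}dm$. As $N\to\infty$ it converges weakly to $\mu$, and its functions $s_k$ converge locally uniformly to those of $\mu$.

\subsection{Variance and cumulants}
The OPE is determinantal with kernel $K_n$. Let $\Pi$ be the orthogonal projection in $L^2(\mu)$ with this kernel. For bounded $g$ put $S(g)=\sum_kg(e^{i\theta_k})$. For a complex random variable, $\Var Y$ means $\E|Y-\E Y|^2$. Then
\begin{equation}\label{var}
\Var S(g)=\|(1-\Pi)g\Pi\|_{\rm HS}^2=\frac12\iint|g(z)-g(\zeta)|^2|K_n(z,\zeta)|^2d\mu(z)d\mu(\zeta).
\end{equation}
For real $g$, write $\log\E e^{tS(g)}=\sum_{p}C_p(g)t^p$. For $p\ge2$ one has (see \cite{Sos} and \cite[Section 2]{BD})
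\begin{equation}\label{cum}
C_p(g)=\sum_{j=1}^p\frac{(-1)^{j+1}}j\sum_{\substack{l_1+\dots+l_j=p\\ l_i\ge1}}
\frac{\Tr(g^{l_1}\Pi\cdots g^{l_j}\Pi)-\Tr(g^p\Pi)}{l_1!\cdots l_j!}.
\end{equation}
We need the following bound from \cite{BDN}, with $c_p$ depending only on $p$:
\begin{equation}\label{cumbound}
|C_p(g)|\le c_p\|g\|_\infty^{p-2}\Var S(g).
\end{equation}
To see it, delete the inner projections in \eqref{cum} one at a time. Each deletion changes the trace by the trace of a product containing a factor $\Pi g^l(1-\Pi)g^{l'}\Pi$. By \eqref{var}, the trace norm of this factor is at most $ll'\|g\|_\infty^{l+l'-2}\Var S(g)$.

\section{A Preliminary CLT for Rational Test Functions}

\subsection{The variance of a Blaschke factor}
For $a\in\D$ let $V_n(a)=\Var S(B_a)$. Fix $n\ge1$ and a parameter $c\in\D$, and set
\begin{equation}\label{psichi}
\psi=\frac{\varphi_n^*-c\varphi_n}{\sqrt{1-|c|^2}},\quad
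\chi=\frac{\varphi_n-\bar c\varphi_n^*}{\sqrt{1-|c|^2}},\quad
s=B_c\circ s_n,\quad b=\frac\chi\psi=B_{\bar c}\circ b_n .
\end{equation}
The polynomial $\psi$ has no zeros in $\overline\D$, and $\bar b=B_c(\overline{b_n})$. Expanding and using \eqref{CD} gives
\begin{equation}\label{CD2}
(1-z\bar\zeta)K_n(z,\zeta)=\psi(z)\overline{\psi(\zeta)}-\chi(z)\overline{\chi(\zeta)} .
\end{equation}
In particular $|\psi|=|\chi|$ on $\partial\D$. Define the harmonic functions
\[
A_c(a)=\int P_a|\psi|^2d\mu,\qquad D_c(a)=\int P_a\,\chi\bar\psi\,d\mu .
\]
On the circle, $|B_a(z)-B_a(\zeta)|^2=P_a(z)P_a(\zeta)|1-z\bar\zeta|^2$. Therefore \eqref{var} and \eqref{CD2} give, for every $c$,
\begin{equation}\label{AC}
V_n(a)=A_c(a)^2-|D_c(a)|^2 .
\end{equation}

\begin{lemma}\label{lem:khr}
In $\D$ we have
\begin{equation}\label{khr}
A_c=\Re\frac{1+bs}{1-bs},\qquad D_c=\frac b{1-bs}+\overline{\Big(\frac s{1-bs}\Big)} .
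\end{equation}
\end{lemma}

\begin{proof}
By Bernstein--Szeg\H o approximation we may assume that $\alpha_k=0$ for $k\ge N$, where $N>n$. Then $s_N=0$, and every $s_k$ is analytic near $\overline\D$ with $\max_{\overline\D}|s_k|<1$. On $\partial\D$, \eqref{szego} and \eqref{schur} give
\begin{gather*}
\rho_k(\varphi_{k+1}^*-s_{k+1}\varphi_{k+1})=(1+\bar\alpha_ks_{k+1})(\varphi_k^*-s_k\varphi_k),\\
1-|s_k|^2=\frac{\rho_k^2(1-|s_{k+1}|^2)}{|1+\bar\alpha_ks_{k+1}|^2}.
\end{gather*}
Hence $(1-|s_k|^2)/|\varphi_k^*-s_k\varphi_k|^2$ does not depend on $k$. For $k=N$ it is the density of $\mu$. In the same way,
\[
\psi-s\chi=\frac{\sqrt{1-|c|^2}}{1-\bar cs_n}(\varphi_n^*-s_n\varphi_n),\qquad
1-|s|^2=\frac{(1-|c|^2)(1-|s_n|^2)}{|1-\bar cs_n|^2}.
\]
It follows that
\[
|\psi|^2d\mu=\frac{1-|s|^2}{|1-bs|^2}\,dm,\qquad\chi\bar\psi\,d\mu=b\,\frac{1-|s|^2}{|1-bs|^2}\,dm .
\]
Since $|b|=1$ on $\partial\D$, these two densities are the boundary values of the harmonic functions on the right in \eqref{khr}.
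\end{proof}

\begin{prop}\label{prop:V}
For every $\mu$, $n\ge1$ and $a\in\D$,
\[
V_n(a)=1-R_n(a)^2\le1\qquad\text{and}\qquad\sqrt{V_n(a)}=\min_{c\in\D}A_c(a).
\]
In particular, $\sqrt{V_n}$ is superharmonic in $\D$.
\end{prop}

\begin{proof}
First take $c=s_n(a)$. Then $s(a)=0$, so $A_c(a)=1$ and $|D_c(a)|=|b(a)|=R_n(a)$. Now \eqref{AC} gives the first formula.

By \eqref{AC}, $A_c\ge\sqrt{V_n}$ for all $c$. Let $c$ be the hyperbolic midpoint of $s_n(a)$ and $\overline{b_n(a)}$. Then $\overline{b(a)}=-s(a)$, so $D_c(a)=0$ and equality holds at $a$. Finally, a continuous function that is a minimum of harmonic functions is superharmonic.
\end{proof}

\subsection{Convergence of the cumulants}
Let $u_n=\M\circ z_n^{-1}$. This is an automorphism of $\D$ that vanishes at $a_n=z_n(i)$, so it is a unimodular multiple of $B_{a_n}$.

\begin{prop}\label{prop:rational}
Assume condition {\rm(iv)} of Theorem \ref{thm:iff}. Let $G=\sum G_kz^k$ be a real trigonometric polynomial. Then $S(G\circ u_n)-\E S(G\circ u_n)$ converges in moments, and hence in distribution, to $\mathcal N(0,\sum|k||G_k|^2)$.
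\end{prop}

\begin{proof}
\emph{Step 1: two almost orthonormal families.} Use \eqref{psichi} with $c=s_n(a_n)$. The functions $\tilde s_n=s\circ u_n^{-1}$ and $\tilde b_n=b\circ u_n^{-1}$ are analytic self-maps of $\D$, and $\tilde s_n(0)=0$. By (iv),
\[
|\tilde s_n-\overline{\tilde b_n}|\le2R_n\circ u_n^{-1}\to0
\]
pointwise. Any subsequential limits of $\tilde s_n$ and $\tilde b_n$ are therefore analytic and conjugate to each other. So they are constant, and the constant is $0$. By Montel's theorem and Lemma \ref{lem:khr},
\begin{equation}\label{ADlimit}
A_c\circ u_n^{-1}\to1,\qquad D_c\circ u_n^{-1}\to0
\end{equation}
locally uniformly in $\D$.

Let $U$ be multiplication by $u_n$, a unitary operator on $L^2(\mu)$. For $l\in\mathbb Z$ put
\[
e_l=U^l\,\frac{\sqrt{1-|a_n|^2}}{1-\bar a_nz}\,\psi,\qquad
e_l'=U^l\,\frac{\sqrt{1-|a_n|^2}}{1-\bar a_nz}\,\chi,\qquad\Pi_l=U^l\Pi U^{-l}.
\]
On the circle, $P_{u_n(a)}(u_n(z))P_{a_n}(z)=P_a(z)$. Thus the functions in \eqref{ADlimit} are the Poisson integrals of the images under $u_n$ of $|e_0|^2d\mu=|e_0'|^2d\mu$ and of $e_0'\overline{e_0}\,d\mu$. The Fourier coefficients of these images therefore converge. That is, for all fixed $k,l$,
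\begin{equation}\label{orth}
\langle e_k,e_l\rangle=\langle e'_k,e'_l\rangle\to\delta_{kl},\qquad\langle e'_k,e_l\rangle\to0 .
\end{equation}

\emph{Step 2: the action of the projections.} We have
\[
1-u_n(z)\overline{u_n(\zeta)}=\frac{(1-|a_n|^2)(1-z\bar\zeta)}{(1-\bar a_nz)(1-a_n\bar\zeta)} .
\]
Together with \eqref{CD2}, this identifies the kernel of $\Pi-U\Pi U^{-1}$. Conjugating by $U^l$ gives
\begin{equation}\label{ranktwo}
\Pi_l-\Pi_{l+1}=\langle\cdot,e_l\rangle e_l-\langle\cdot,e_l'\rangle e_l' .
\end{equation}
By \eqref{orth}, $\|\Pi_le_l\|^2-\|\Pi_{l+1}e_l\|^2\to1$ while $\|e_l\|\to1$. Hence $\Pi_le_l-e_l\to0$ and $\Pi_{l+1}e_l\to0$ in norm. Also $(\Pi_r-\Pi_{r+1})e_l\to0$ for $r\neq l$. The same reasoning applies to $e'_l$, with the opposite sign. So for fixed $r$ and $l$,
\begin{equation}\label{action}
\|\Pi_re_l-\mathbf 1_{r\le l}\,e_l\|\to0,\qquad\|\Pi_re'_l-\mathbf 1_{r>l}\,e'_l\|\to0 .
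\end{equation}

\emph{Step 3: the cumulants.} Let $p\ge2$. By \eqref{cum}, $C_p(G\circ u_n)$ is a finite linear combination, with coefficients depending only on $G$ and $p$, of the quantities
\[
T=\Tr(U^{k_1}\Pi\cdots U^{k_j}\Pi)-\Tr(U^{k_1+\dots+k_j}\Pi).
\]
With $r_i=k_1+\dots+k_i$, telescoping gives
\[
T=\Tr\big((\Pi_{r_1}\cdots\Pi_{r_j}-\Pi_{r_j})U^{r_j}\big)
=\sum_{i=1}^{j-1}\Tr\big((\Pi_{r_i}-\Pi_{r_{i+1}})\Pi_{r_{i+1}}\cdots\Pi_{r_j}U^{r_j}\big).
\]
By \eqref{ranktwo}, this is a fixed finite signed sum of terms
\[
\langle\Pi_{r_{i+1}}\cdots\Pi_{r_j}e_{l+r_j},e_l\rangle\quad\text{and}\quad
\langle\Pi_{r_{i+1}}\cdots\Pi_{r_j}e'_{l+r_j},e'_l\rangle .
\]
By \eqref{orth} and \eqref{action}, each term has a limit that depends only on its indices. Thus $C_p(G\circ u_n)$ has a limit, and this limit is the same for all sequences $(\mu,\theta_0,L_n)$ that satisfy (iv).

One such sequence is $\mu=m$, $\theta_0=0$, $L_n=1$, for which $u_n(z)=z$ and $R_n(z)=|z|^n$. This is the CUE, where the moments of $S(G)-\E S(G)$ are known to converge to those of $\mathcal N(0,\sum|k||G_k|^2)$ \cite{DE,Sos}.
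\end{proof}

\section{Extending to $f\in H^\tau$: Proof of Theorem \ref{thm:iff}}

The inequality $V_n\le1$ holds at every point of the disc, so it controls the variance at all positions and on all scales at once. For $\eta\in\HH$ let $g_\eta(x)=\frac{x-\eta}{x-\bar\eta}$. Then $B_{z_n(\eta)}\circ z_n$ is a unimodular multiple of $g_\eta$, and
\begin{equation}\label{geta}
|g_\eta(x)-g_\eta(y)|^2=\frac{4(\Im\eta)^2(x-y)^2}{|x-\eta|^2|y-\eta|^2}.
\end{equation}

\begin{prop}\label{prop:var}
For all $\mu$, $n$, $\theta_0$, $L_n$ and $f\in H^1(\R)$,
\[
\Var X_n(f)\le35\,\|f\|_2\|f'\|_2 .
\]
\end{prop}

\begin{proof}
Let $\omega$ be the image of $|K_n|^2d\mu\,d\mu$ under $z_n^{-1}\times z_n^{-1}$. It is a symmetric measure on $\overline\R^2$, where $\overline\R=\R\cup\{\infty\}$. Take $\eta=t+ih$. If $|x-t|\le h$, then \eqref{geta} is at least $\frac25\min(1,(x-y)^2/h^2)$, also for $y=\infty$. Since $V_n\le1$, \eqref{var} gives
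\begin{equation}\label{box}
\iint_{|x-t|\le h}\min\Big(1,\frac{(x-y)^2}{h^2}\Big)d\omega(x,y)\le5\qquad(t\in\R,\ h>0).
\end{equation}

Fix $h>0$ and let $h_j=2^{-j}h$ for $j\ge0$. If $h_j/2<|x-y|\le h_j$, then by Cauchy--Schwarz
\[
|f(x)-f(y)|^2\le2h_j\,\frac{(x-y)^2}{h_j^2}\int_{|x-t|\le h_j}|f'(t)|^2dt .
\]
By Fubini's theorem and \eqref{box}, the pairs with $|x-y|\le h$ contribute at most $\sum_j10h_j\|f'\|_2^2=20h\|f'\|_2^2$ to $\iint|f(x)-f(y)|^2d\omega$.

For the other pairs we use $|f(x)-f(y)|^2\le2|f(x)|^2+2|f(y)|^2$, the symmetry of $\omega$, and
\[
|f(x)|^2\le\int_{|x-t|\le h}\Big(\frac{|f(t)|^2}{2h}+2|f(t)f'(t)|\Big)dt .
\]
By \eqref{box} they contribute at most $10h^{-1}\|f\|_2^2+40\|f\|_2\|f'\|_2$. Now choose $h=\|f\|_2/\|f'\|_2$ and apply \eqref{var}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iff}]
Let $f\in H^\tau$. Write $f=\sum_{j\ge0}f_j$, where $\hat f_0$ is supported in $|t|<1$ and $\hat f_j$ in $2^{j-1}\le|t|<2^j$ for $j\geq1$. The series converges uniformly because $\tau>1/2$. Since $\|f_j'\|_2\le2^j\|f_j\|_2$, Proposition \ref{prop:var} and Cauchy--Schwarz give
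\[
\sqrt{\Var X_n(f)}\le6\sum_j2^{j/2}\|f_j\|_2\le\sqrt{C_\tau}\,\|f\|_{H^\tau}.
\]
This is \eqref{varbound}. By \eqref{cumbound}, for real $f\in H^\tau$ every moment of $X_n(f)-\E X_n(f)$ is bounded in $n$. So convergence in distribution implies convergence of all moments. This proves (ii)$\Rightarrow$(iii), and (i)$\Rightarrow$(ii) is trivial.

(iii)$\Rightarrow$(iv). By \eqref{varbound} and density, (iii) extends to all real $f\in H^1$. Apply it to the real and imaginary parts of $g_\eta-1\in H^1$. By \eqref{geta},
\[
V_n(z_n(\eta))\to\frac1{4\pi^2}\iint\frac{4(\Im\eta)^2\,dx\,dy}{|x-\eta|^2|y-\eta|^2}=1 .
\]
By Proposition \ref{prop:V}, this is (iv).

(iv)$\Rightarrow$(i). First let $f=G\circ\M$, where $G$ is a real trigonometric polynomial with $G(-1)=0$. Then $X_n(f)=S(G\circ u_n)$. The M\"obius invariance of $dx\,dy/(x-y)^2$ gives $\sigma_f^2=\sum|k||G_k|^2$. So \eqref{clt} holds by Proposition \ref{prop:rational}.

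The complex span of these $f$ is the span of $(x\pm i)^{-k}$, $k\ge1$. The corresponding Fourier transforms equal $e^{-|t|}$ times an arbitrary polynomial on each half-line. Polynomials are dense in $L^2((0,\infty),e^{-2t}(1+t^2)^\tau dt)$, so these $f$ are dense among the real functions in $H^\tau$.

Finally, by \eqref{varbound}, the characteristic functions at $t$ of the centered statistics of $f$ and $\tilde f$ differ by at most $|t|\sqrt{C_\tau}\|f-\tilde f\|_{H^\tau}$, uniformly in $n$. Since $\sigma_f$ is continuous on $H^\tau$, \eqref{clt} follows for all real $f\in H^\tau$.
\end{proof}

\section{Proof of Theorems \ref{thm:local} and \ref{thm:line}}

By Theorem \ref{thm:iff} and Proposition \ref{prop:V}, it suffices to prove $\liminf V_n(z_n(\eta))\ge1$ for each $\eta\in\HH$. The next inequality reduces this to the construction of one trial polynomial.

\begin{prop}\label{prop:hell}
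For every $a\in\D$ and every polynomial $q\ne0$ of degree less than $n$,
\[
V_n(a)^{1/4}\ge\frac1{\|q\|_{L^2(\mu)}}\int|q|\sqrt{P_aw}\,dm .
\]
\end{prop}

\begin{proof}
Choose $c$ with $A_c(a)=\sqrt{V_n(a)}$, and let $\tilde\alpha=B_{-\alpha_{n-1}}(c)$. By \eqref{szego},
\[
|\psi|=\frac{|\varphi_{n-1}^*-\tilde\alpha z\varphi_{n-1}|}{\sqrt{1-|\tilde\alpha|^2}} .
\]
So $|\psi|^{-2}dm$ is the Bernstein--Szeg\H o measure with coefficients $\alpha_0,\dots,\alpha_{n-2},\tilde\alpha,0,\dots$. It has the same $\varphi_0,\dots,\varphi_{n-1}$ as $\mu$, and hence $\int|q|^2|\psi|^{-2}dm=\|q\|^2_{L^2(\mu)}$. By Cauchy--Schwarz and $w\,dm\le d\mu$,
\[
\Big(\int|q|\sqrt{P_aw}\,dm\Big)^2\le\int P_a|\psi|^2w\,dm\int\frac{|q|^2}{|\psi|^2}\,dm\le A_c(a)\,\|q\|_{L^2(\mu)}^2 .\qedhere
\]
\end{proof}

We restate this in the rescaled variable. Let $p_\eta(x)=\frac{\Im\eta}{\pi|x-\eta|^2}$. For a finite measure $\lambda\neq0$ on $\overline\R$ whose absolutely continuous part has density $\lambda'$, put
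\[
\mathcal A_\eta(\lambda)=\lambda(\overline\R)^{-1/2}\int\sqrt{p_\eta\lambda'}\,dx .
\]
This functional is continuous in total variation, and is unchanged when $\lambda$ is multiplied by a positive constant. The map $z_n^{-1}$ sends $P_{z_n(\eta)}dm$ to $p_\eta dx$. Thus Proposition \ref{prop:hell} says that
\begin{equation}\label{hell}
V_n(z_n(\eta))^{1/4}\ge\mathcal A_\eta\big((z_n^{-1})_*(|q|^2\mu)\big),\qquad\deg q<n .
\end{equation}

\begin{lemma}\label{lem:approx}
Let $\nu_n$ be finite measures on $\overline\R$ that converge in total variation, on each compact subset of $\R$, to $v\,dx$, where $v>0$ almost everywhere. Suppose $\sup_n\int(1+x^2)^{-N_0}d\nu_n<\infty$ for some $N_0\in\mathbb N$. Then for each $\eta\in\HH$ and $0<\epsilon<1$ there is a rational function $F(x)=Q(x)/(x+i)^N$, with $\deg Q<N$, such that
\[
\lim_{n\to\infty}\mathcal A_\eta(|Fh_n|^2\nu_n)\ge\frac{1-\epsilon}{1+\epsilon}
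\]
whenever $h_n\to1$ uniformly on the support of $\nu_n$.
\end{lemma}

\begin{proof}
Let $W=(1+x^2)^{-(N_0+1)/2}$. The hypotheses imply that $W^2\nu_n\to W^2v\,dx$ in total variation on all of $\overline\R$. Trigonometric polynomials in $\M(x)$ are dense in $L^2(W^2v\,dx)$, and $W^{-1}\sqrt{p_\eta/v}$ is a unit vector in this space. So there is a trigonometric polynomial $G$, of some degree $d$, with
\[
\big\|\,|G\circ\M|\,W\sqrt v-\sqrt{p_\eta}\,\big\|_{L^2(dx)}\le\epsilon .
\]
The function $F=\M^d\cdot(G\circ\M)\cdot(x+i)^{-N_0-1}$ has the required form, and $|F|=|G\circ\M|W$ on $\R$. Hence $|Fh_n|^2\nu_n\to|F|^2v\,dx$ in total variation. The last display gives $\mathcal A_\eta(|F|^2v\,dx)\ge(1-\epsilon)/(1+\epsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $\nu_n=2\pi(L_n/2)^{1+\kappa}(z_n^{-1})_*\mu$. Substitute $t=2\arctan(x/L_n)$. The model measure $v(t)dt/2\pi$, multiplied by the same constant, acquires the density
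\[
\frac{c_\pm|L_n\arctan(x/L_n)|^\kappa}{1+x^2/L_n^2},
\]
which tends to $v(x)$ in $L^1_{\rm loc}$. By \eqref{local}, therefore, $\nu_n\to v\,dx$ in total variation on compact sets. Condition \eqref{local} and the finiteness of $\mu$ also give $\mu([\theta_0-h,\theta_0+h])\le Ch^{1+\kappa}$ for all $h>0$. Hence $\nu_n([-\Lambda,\Lambda])\le C'\Lambda^{1+\kappa}$ for all $n$ and $\Lambda$, and Lemma \ref{lem:approx} applies with $2N_0>1+\kappa$.

Fix $\eta$ and $\epsilon$, and take $F$ and $N$ from the lemma. Recall that $a_n=z_n(i)=\frac{L_n-1}{L_n+1}e^{i\theta_0}$. The only pole of the rational function $F\circ z_n^{-1}$ on the sphere is at $z_n(-i)=1/\bar a_n$, and its order is at most $N$. With $M=\lfloor(n-1)/N\rfloor$, it follows that
\[
q_n(z)=F(z_n^{-1}(z))\,\big(1-(\bar a_nz)^M\big)^N
\]
is a polynomial of degree at most $NM<n$. Since $n/L_n\to\infty$, we have $|a_n|^M\to0$. So the second factor tends to $1$ uniformly on $\partial\D$. By \eqref{hell} and the lemma,
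\[
\liminf V_n(z_n(\eta))^{1/4}\ge\frac{1-\epsilon}{1+\epsilon}.
\]
As $\epsilon$ is arbitrary, condition (iv) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:line}]
We may assume that $x_0=0$ and that $\nu$ is supported in $[-E,E]$. We have
\[
|\M(x)-\M(y)|^2=\frac{4(x-y)^2}{(1+x^2)(1+y^2)} .
\]
So the points $\M(x_k)$ form the circular OPE of the normalized image $\mu_n$ of $(1+x^2)^{n-1}d\nu$. With $\theta_0=0$, the statistic in the theorem is $X_n(f)$.

Every polynomial $\tilde q$ of degree less than $n$ can be written as $\tilde q(x)=(x+i)^{n-1}q(\M(x))$ with $\deg q<n$. Then $|q|^2\mu_n$ is a multiple of the image of $|\tilde q|^2\nu$. Let $\nu_n$ be $L_n^{1+\kappa}$ times the image of $\nu$ under $x\mapsto L_nx$. As in the previous proof, Lemma \ref{lem:approx} applies to $\nu_n$. With $F$, $N$ and $M$ as there, and $T_M$ the Chebyshev polynomial, put
\[
\tilde q_n(x)=F(L_nx)\Big(1-\frac{T_M(x/E)}{T_M(-i/(EL_n))}\Big)^N .
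\]
This is a polynomial of degree less than $n$. We have $|T_M|\le1$ on $[-1,1]$ and $|T_M(\pm iy)|\ge\sinh(M\operatorname{arsinh}y)$ for $y>0$. So the second factor tends to $1$ uniformly on $[-E,E]$. Again \eqref{hell} gives (iv), and Theorem \ref{thm:iff} applies to the sequence $\mu_n$.
\end{proof}

\section{Proof of Theorems \ref{thm:coef} and \ref{thm:sharp}}

\subsection{Slowly varying coefficients}
The two recursions in \eqref{schur} are contractions, and for $z$ near $e^{i\theta_0}$ their fixed points almost coincide. We make this quantitative.

\begin{proof}[Proof of Theorem \ref{thm:coef}]
Suppose first that $\limsup|\hat\alpha_k|<\alpha_*<\sin(\theta_0/2)$. For $|\alpha|\le\alpha_*$ and $z=e^{i\theta}$, with $\theta$ complex and close to $\theta_0$, let
\[
p(z,\alpha)=\frac{ie^{i\theta/2}\alpha}{\sin(\theta/2)+\sqrt{\sin^2(\theta/2)-|\alpha|^2}} .
\]
This solves $\bar\alpha p^2+(1-z)p-z\alpha=0$, that is, $p=zB_{-\alpha}(p)$. For $z$ in a small neighborhood of $e^{i\theta_0}$, the function $p$ is jointly Lipschitz, and $|p|$ and $|p/z|$ are at most some $p_*<1$. If $\hat\alpha_k\equiv0$, take $\alpha_*=0$ and $p\equiv0$, which has the same properties for any $\theta_0$.

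We need two estimates, valid for $|p|\le p_*$. First, for $z,\zeta\in\D$,
\begin{equation}\label{contract}
\varrho(z\zeta,zp)\le\lambda\,\varrho(\zeta,p),\qquad\lambda=1-\tfrac12(1-p_*)(1-|z|).
\end{equation}
This is the Schwarz lemma for $\xi\mapsto B_{zp}(zB_{-p}(\xi))$, which vanishes at $0$ and is bounded by $\frac{|z|+p_*}{1+|z|p_*}\le\lambda$. Second, for $\alpha\in\D$ and $|\alpha'|\le\alpha_*$,
\begin{equation}\label{lip}
\varrho(B_\alpha(p),B_{\alpha'}(p))\le C|\alpha-\alpha'| .
\end{equation}
This holds because $B_\alpha(p)$ is Lipschitz in $\alpha$ and $B_{\alpha'}(p)$ stays in a compact subset of $\D$.

Let $z\in\D$ be close to $e^{i\theta_0}$ and let $k$ be large. Put $p_k=p(z,\hat\alpha_k)$ and $p_k'=p(1/\bar z,\hat\alpha_k)$, so that
\[
p_k=zB_{-\hat\alpha_k}(p_k),\qquad p_k'=B_{\hat\alpha_k}(\bar zp_k').
\]
Let $\Delta_k$ denote the summand in \eqref{window}. By \eqref{schur}, \eqref{contract}, \eqref{lip} and the triangle inequality,
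\begin{align*}
\varrho(s_k(z),p_k)&\le\lambda\,\varrho(s_{k+1}(z),p_{k+1})+C\Delta_k,\\
\varrho(\overline{b_{k+1}(z)},p'_{k+1})&\le\lambda\,\varrho(\overline{b_k(z)},p_k')+C\Delta_k .
\end{align*}
Iterate each inequality $M$ times, and use $\varrho<1$ and $\varrho(p_n,p_n')\le C(1-|z|)$. This gives
\[
R_n(z)\le2\lambda^M+C\sum_{|k-n|\le M}\Delta_k+C(1-|z|).
\]
Now take $M=\lfloor\Lambda L_n\rfloor=o(n)$ and $z=z_n(\eta)$, for which $1-|z|\sim2\Im\eta/L_n$. We obtain
\[
\limsup R_n(z_n(\eta))\le2e^{-(1-p_*)\Lambda\Im\eta}.
\]
Letting $\Lambda\to\infty$ proves (iv).
\end{proof}

\subsection{The range of scales}
The counterexamples are built from stretches of coefficients that resonate with a single point of the circle.

\begin{lemma}\label{lem:barrier}
Let $1\le M\le\ell\le n$ and $t\in\R$. Suppose that $\alpha_k=d_ke^{-i(k+1)t}$ with $0\le d_k<1$ for $n-\ell\le k<n+\ell$, and that $d_k\ge d\ge0$ for $n\le k<n+M$. Then for $0<r<1$,
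\[
2R_n(re^{it})\ge r^M\big(1-(1-d)^M\big)-4r^\ell .
\]
\end{lemma}

\begin{proof}
The functions $e^{ikt}s_k(e^{it}z)$ and $e^{-ikt}b_k(e^{it}z)$ satisfy \eqref{schur} with $d_k$ in place of $\alpha_k$. So we may assume $t=0$. Define $s_k^0$ and $b_k^0$ by \eqref{schur}, starting from $s^0_{n+\ell}=0$ and $b^0_{n-\ell}=0$. The differences $s_n-s_n^0$ and $b_n-b_n^0$ are bounded by $2$ and vanish to order $\ell$ at the origin. Hence each is at most $2r^\ell$ in modulus at $r$.

By induction, $b_k^0(r)\le0\le s_k^0(r)$. Since $B_{-d_k}(x)\ge d_k+(1-d_k)x$ for $0\le x\le1$, we have
\[
s_k^0(r)\ge r\big(d_k+(1-d_k)s_{k+1}^0(r)\big).
\]
Iterating $M$ times gives $s_n^0(r)\ge r^M(1-(1-d)^M)$. The claim follows from $2R_n\ge|s_n-\overline{b_n}|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(a) Luki\'c \cite[Theorem 1.1]{Luk} proved that if $\sum|\alpha_{k+1}-\alpha_k|^2<\infty$ and $\sup|\alpha_k|<1$, then $w(\theta)>0$ for almost every $\theta$ with $\sin(\theta/2)>\limsup|\alpha_k|$. If $\sup|\alpha_k|=1$ there is nothing to prove. Now apply Theorem \ref{thm:local}.

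For (b) and (c), let $L_n=n^\gamma$ with $\beta\le\gamma<1$, and put $r_n=\frac{L_n-1}{L_n+1}$. Then $z_n(i)=r_ne^{i\theta_0}$.

(c) Apply Lemma \ref{lem:barrier} with $t=0$, $\ell=n$, $M=\lfloor n^\beta\rfloor$, $d=(2n+1)^{-\beta}$ and $r=r_n$. It gives
\[
\liminf2R_n(r_n)\ge e^{-2}\big(1-\exp(-2^{-\beta})\big)>0 .
\]
So (iv) fails.

(b) Choose an integer $m_1>5^{1/\beta}$, let $t_1=0$, and define
\[
\ell_j=\lceil m_j^\beta\rceil,\qquad n_j=m_j+\ell_j,\qquad m_{j+1}=m_j+2\ell_j,\qquad t_{j+1}=t_j+1/\ell_j .
\]
Set $\alpha_k=0$ for $k<m_1$, and
\[
\alpha_k=\frac5{\ell_j}\,e^{-i(k+1)t_j}\qquad\text{for }m_j\le k<m_{j+1}.
\]
Then $\ell_j\sim n_j^\beta$ and $\alpha_k=\mathcal O(k^{-\beta})$. Since $\beta\le1/2$, we have $\sum_j1/\ell_j\ge c\sum_{k\ge m_1}k^{-2\beta}=\infty$. So every $\theta$ lies within $1/\ell_j$ of $t_j$, modulo $2\pi$, for infinitely many $j$.

Let $\zeta_j=(1-5/\ell_j)e^{it_j}$. Lemma \ref{lem:barrier}, with $n=n_j$, $\ell=\ell_j$, $M=\lfloor\ell_j/5\rfloor$ and $d=5/\ell_j$, gives
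\[
\liminf2R_{n_j}(\zeta_j)\ge e^{-1}(1-e^{-1})-4e^{-5}>\tfrac15 .
\]
By Proposition \ref{prop:V},
\begin{equation}\label{bad}
\limsup V_{n_j}(\zeta_j)<1 .
\end{equation}

If the CLT holds at $\theta$ on the scale $n^\gamma$, then $V_n(r_ne^{i\theta})\to1$. Suppose that this convergence takes place on a set of positive measure. By Egorov's theorem it is uniform on a set $Y$ of positive measure. By Fatou's theorem there is a point $\theta$ at which the Poisson integral of $\mathbf 1_Y$ has nontangential limit $1$.

Put $\zeta_j'=\zeta_j/r_{n_j}$. For large $j$ we have $1-r_{n_j}\le2n_j^{-\beta}\le5/(2\ell_j)$, and therefore
\[
\frac5{2\ell_j}\le1-|\zeta_j'|\le\frac5{\ell_j}.
\]
So $\zeta_j'\to e^{i\theta}$ nontangentially along those $j$ for which $t_j$ is within $1/\ell_j$ of $\theta$ modulo $2\pi$. Along this subsequence, the superharmonicity of $\sqrt{V_{n_j}}$ gives
\[
\sqrt{V_{n_j}(\zeta_j)}\ge\int_YP_{\zeta_j'}(z)\sqrt{V_{n_j}(r_{n_j}z)}\,dm(z)\longrightarrow1 .
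\]
This contradicts \eqref{bad}.
\end{proof}

\end{document}
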